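\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, textheight=660pt, textwidth=445pt]{geometry}

\title{A dimension argument for non-compact $p$-adic definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\la}{\mathcal{L}}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Yao \cite{JY} showed that a nearly abelian group definable
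in a $p$-adically closed field is either definably compact or has a
one-dimensional definable subgroup that is not definably compact.
Their proof uses dp-rank and externally definable subgroups to rule
out large gaps in curves.

We give a short proof of this theorem, and of their accompanying
results on $\mu$-stabilizers. The analysis of gaps is replaced by a
definable nearest-point map and a dimension count.
\end{abstract}

\section{Introduction}

A theorem of Peterzil and Steinhorn \cite{PSte} finds a
one-dimensional non-compact definable subgroup in every o-minimal
group that is not definably compact. The subgroup comes from a curve
going to infinity: its elements are the limits of quotients $zx^{-1}$
of points far out on the curve. Peterzil and Starchenko \cite{PSta}
later described it as the $\mu$-stabilizer of a definable type.
Johnson and Yao \cite{JY} carried the construction over to
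$p$-adically closed fields, for the following class of groups.

\begin{Def}
A definable group $G$ is \emph{nearly abelian} if all its commutators
lie in some definably compact definable normal subgroup $K$.
\end{Def}

We reprove their three main results \cite[Theorems~1.2--1.4]{JY}. In
each statement, $M$ is a $p$-adically closed field and $G$ is a group
definable in $M$.

\begin{Thm}\label{main-1}
Suppose $G$ is nearly abelian and not definably compact. Then some
1-dimensional definable subgroup of $G$ is not definably compact.
\end{Thm}

The other two results say where the subgroup comes from. A subset of
$G$ is \emph{bounded} if it lies in a definably compact set, and a
type $r\in S_G(M)$ is \emph{unbounded} if it contains no bounded
definable set. Work in a monster model $\M\succ M$, and let
$\mu\subseteq G(\M)$ be the intersection of the $M$-definable
neighborhoods of the identity. Write $\mu\cdot r$ for the partial type
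over $M$ whose set of realizations is $\mu\, r(\M)$. The
\emph{$\mu$-stabilizer} of $r$ is
\[
  \stab^\mu(r)=\{h\in G(M) : h\,\mu\, r(\M)=\mu\, r(\M)\}.
\]
For a formula $\phi(x;y)$, the group $\stab_\phi(\mu\cdot r)$ consists
of those $h\in G(M)$ such that
\[
  \mu\cdot r\vdash\phi(gx;b)\iff\mu\cdot r\vdash\phi(ghx;b)
\]
for all $g\in G(M)$ and all tuples $b$ from $M$. It contains
$\stab^\mu(r)$.

\begin{Thm}\label{main-2}
Let $r\in S_G(M)$ be definable, unbounded and 1-dimensional, and
suppose $M$ is $\aleph_1$-saturated. Then the group $\stab^\mu(r)$ is
type-definable and has dimension~1. It is unbounded if $G$ is nearly
abelian.
\end{Thm}

\begin{Thm}\label{main-3}
Let $r\in S_G(M)$ be definable, unbounded and 1-dimensional, with $M$
arbitrary. For a suitable parameter-free formula $\phi$, the group
$\stab_\phi(\mu\cdot r)$ is definable and has dimension~1. It is
unbounded if $G$ is nearly abelian.
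\end{Thm}

The difficulty in these theorems is to show that the stabilizer is
large. In the o-minimal case this comes from connectedness of the
curve. A $p$-adic curve might instead fall into bounded pieces with
ever larger gaps between them. Johnson and Yao deal with this in
\cite[Section~4]{JY}. They turn the gaps into chains of externally
definable subgroups, and use these chains to contradict the finiteness
of dp-rank in the Shelah expansion. The method reappears in
\cite[Section~5]{JY-ab} and, recently, in \cite{Zhang}. The extension
of Theorem~\ref{main-1} to all definable groups \cite{JY-nonab}
proceeds by reduction to the nearly abelian case, so it too rests on
this argument.

Our proof does not look at gaps. Let $I$ be the curve, let $\beta$ be
a point of $I$ at infinity, and let $X$ be the set of standard parts
of the elements $z\beta^{-1}$ with $z$ on $I$. Suppose $G=BY$ with $B$
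definably compact. Given $c\in G$, write $c\beta=by$, and let $z$ be a
point of $I$ nearest to $y$, chosen by a Skolem function. All three
factors in
\[
  c=b\cdot(yz^{-1})\cdot(z\beta^{-1})
\]
are then bounded. The middle one is a definable function of $y$ alone,
and $y$ lies at infinity, so its standard part belongs to a definable
set $L$ with $\dim L<\dim Y$. Hence $G=BLX$. Taking $Y=G$ shows that
$X$ is infinite. If $G$ is nearly abelian and $X$ is bounded, then $X$
can be absorbed into $B$, and the dimension of $Y$ can be lowered
forever.

This step (Lemma~\ref{key} and its use in Proposition~\ref{large}) is,
as far as we know, new. The surrounding framework is not.
Section~\ref{sec:compact} condenses material from
\cite[Section~2]{JY}. Lemma~\ref{drop} is a case of the frontier
inequality \cite[Theorem~3.5]{CDL}, and the resulting upper bound on
the dimension of the stabilizer has counterparts in
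\cite{PSta,KSY,JY}. Section~\ref{sec:stab} adapts
\cite[Section~2]{PSta} and \cite[Lemma~6.2]{JY}. We include proofs of
all of this, and use no result of \cite{JY}.

\subsection{Notation and conventions}

Throughout, $M$ is elementarily equivalent to $\Qp$ in the language
$\la$ of rings, $v$ is the valuation, and $\Gamma$ is the value group
of $M$. ``Definable'' allows parameters from $M$. A definable set $D$
is identified with its set of $M$-points, and $D(N)$ is its extension
to $N\succ M$. We write $D\in r$ if the type $r$ concentrates on $D$.
For a tuple $x$, put $v(x)=\min_j v(x_j)$ and
$\Ball(x,\gamma)=\{x' : v(x'-x)\ge\gamma\}$. A tuple from $\M$ is
\emph{infinitesimal} if its valuation exceeds every element of
$\Gamma$. We rely on the following standard facts.

\begin{Fact}\label{basic}~
\begin{enumerate}
\item\label{qe} \textup{\cite{Mac}} Every formula is equivalent to a
  Boolean combination of conditions $q=0$ and $q\in P_n$, where $q$ is
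  a polynomial and $P_n$ is the group of non-zero $n$th powers. Each
  $P_n$ is open and of finite index in $M^\times$, and its cosets are
  represented by integers.
\item \textup{\cite{vdD84}} There are definable Skolem functions. In
  particular, $\dcl(A)=\acl(A)$ is an elementary submodel of $\M$ for
  every set $A$.
\item \textup{\cite{vdD89,HP}} The closure $\acl$ is relative
  algebraic closure in the sense of fields. The dimension of a
  definable set is that of its Zariski closure, with
  $\dim\emptyset=-\infty$, and the dimension of $\tp(a/M)$ is the
  transcendence degree of $M(a)$ over $M$. Definable maps do not raise
  dimension, and dimension is additive on products.
\item\label{min} \textup{(By transfer from $\Qp$.)} The residue field
  is $\mathbb{F}_p$. A non-empty definable subset of $\Gamma$ has a
  minimum if it is bounded below, and a maximum if it is bounded
  above.
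\end{enumerate}
\end{Fact}

The dimension of a type-definable set is the least dimension of a
definable set containing it.

\subsection{Outline}

Section~\ref{sec:compact} sets up bounded sets and standard parts.
Section~\ref{sec:nearest} contains the dimension argument.
Section~\ref{sec:stab} relates the sets studied there to stabilizers,
and Section~\ref{sec:main} deduces the three theorems.

\section{Definable compactness}\label{sec:compact}

\subsection{Bounded sets in definable groups}

A definable topological space is \emph{definably compact} if every
downward directed definable family of non-empty closed sets has a
common point. This property passes to elementary extensions, finite
unions, finite products and definable continuous images, and a
definably compact subset of a Hausdorff space is closed
\cite[Section~3.1]{J}. Closed and bounded definable subsets of $M^n$
are definably compact, since this assertion is a scheme of sentences
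true in $\Qp$.

From now on, $G$ is a definable group which is not definably compact.
It carries the Hausdorff group topology of \cite{Pillay}: $G$ is
covered by finitely many definable open sets $G_i$, with definable
homeomorphisms $\chi_i\colon G_i\to V_i$ onto open subsets of $M^d$.
Using balls in a chart, fix a descending definable basis
$\{U_\delta\}_{\delta\in\Gamma}$ of neighborhoods of $1$. Note that a
product of two bounded subsets of $G$ is bounded.

\begin{Rmk}\label{subgroups}
A definable subgroup of $G$ has its own manifold topology. The
inclusion into $G$ is a definable homomorphism, so it is continuous
generically and hence everywhere. Thus a subgroup that is definably
compact, in either its own or the induced topology, is bounded in $G$.
\end{Rmk}

For $\gamma\ge0$, put
\[
  V_{i,\gamma}=\{x\in M^d : v(x)\ge-\gamma,\
  \Ball(x,\gamma)\subseteq V_i\},
  \qquad
  W_\gamma=\bigcup_i\chi_i^{-1}(V_{i,\gamma}).
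\]
The set $V_{i,\gamma}$ is bounded in $M^d$, and it is clopen because
it is a union of balls of radius $\gamma$. So the sets $W_\gamma$ are
open and definably compact. They increase with $\gamma$ and cover $G$.

\begin{Lemma}
A subset of $G$ is bounded if and only if it lies in some $W_\gamma$.
\end{Lemma}
\begin{proof}
If $D$ is definably compact, its closed subsets $D\setminus W_\gamma$
form a chain with no common point, so one of them is empty. The
converse is clear.
\end{proof}

Let $\ell(g)$ be the least $\gamma\ge0$ with $g\in W_\gamma$. We think
of $\ell(yz^{-1})$ as the distance from $y$ to $z$. Using Skolem
functions, fix a definable map
\[
  \tau\colon G\to M\setminus\{0\}
  \qquad\text{with}\qquad v(\tau(g))=\ell(g).
\]
The set $\Oo=\bigcup_{\gamma\in\Gamma,\,\gamma\ge0}W_\gamma(\M)$ is a
subgroup of $G(\M)$, because each $W_\gamma W_\gamma^{-1}$ is bounded.
An element $g\in G(\M)$ lies outside $\Oo$ exactly when $\tp(g/M)$ is
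unbounded, and exactly when $\tau(g)$ is infinitesimal.

By continuity, $\mu=\bigcap_{\delta\in\Gamma}U_\delta(\M)$ is a
subgroup of $\Oo$ normalized by $G(M)$. If $a\in\mu g$ with
$g\in G(M)$, we call $g$ the \emph{standard part} of $a$ and write
$g=\st(a)$. This means that $a$ lies in every definable neighborhood
of $g$. The map $\st\colon\mu\,G(M)\to G(M)$ is a well-defined
homomorphism.

\subsection{Unbounded 1-dimensional types}

\begin{Lemma}\label{types}
Let $r\in S_G(M)$ be unbounded and 1-dimensional. Let $\beta$ realize
$r$, and put $M'=\dcl(M\beta)$.
\begin{enumerate}
\item\label{t-def} The type $r$ is definable.
\item\label{t-chain} There are 1-dimensional definable sets
  $I_1\supseteq I_2\supseteq\cdots$ in $r$ such that every element of
  $\bigcap_nI_n(\M)$ outside $\Oo$ realizes $r$.
\item\label{t-st} Every element of $G(M')\cap\Oo$ has a standard part.
\end{enumerate}
\end{Lemma}
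\begin{proof}
The element $t=\tau(\beta)$ is a non-zero infinitesimal, so it is
transcendental over $M$. As $r$ has dimension~1, we get
$\beta\in\acl(Mt)=\dcl(Mt)$. Write $\beta=f(t)$ with $f\colon M\to G$
definable.

Let $s$ be any non-zero infinitesimal, and let $q$ be a non-zero
polynomial over $M$ with lowest non-zero term $ax^k$. Then
$q(s)/(as^k)-1$ is infinitesimal. So $q(s)$ is non-zero and lies in
the same coset of each $P_n$ as $as^k$. By
Fact~\ref{basic}(\ref{qe}), $\tp(s/M)$ is definable, and is determined
by the cosets of the groups $P_n$ that contain $s$. Applied to $t$,
this gives (\ref{t-def}). For (\ref{t-chain}), choose integers
$\lambda_n$ with $t\in\lambda_nP_{n!}$, and let
\[
  I_n=\{x\in G : x=f(\tau(x)),\ \tau(x)\in\lambda_nP_{n!}\}.
\]
This set belongs to $r$ and lies in the image of $f$, so it has
dimension~1. If $x\in\bigcap_nI_n(\M)\setminus\Oo$, then $\tau(x)$ has
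the same type as $t$ over $M$, and $x=f(\tau(x))$ realizes $r$.

For (\ref{t-st}), first take $a\in M'$ with $v(a)\ge-\gamma$ for some
$\gamma\in\Gamma$. By (\ref{t-def}), the sets
\[
  A_\delta=\{c\in M : v(a-c)\ge\delta\}\qquad(\delta\in\Gamma)
\]
form a descending definable family. Each is empty or a ball, and
$0\in A_{-\gamma}$. If $A_\delta$ is non-empty then so is
$A_{\delta+1}$, since $M$ and $M'$ have the same residue field. By
Fact~\ref{basic}(\ref{min}), every $A_\delta$ is non-empty. Definable
compactness gives a common point $c$, and $a-c$ is infinitesimal.

Now let $g\in G(M')\cap\Oo$, so that $\chi_i(g)\in V_{i,\gamma}(M')$
for some $i$ and some $\gamma\in\Gamma$. By the last paragraph,
$\chi_i(g)$ is infinitesimally close to a point $x\in M^d$. As
$V_{i,\gamma}$ is closed, $x\in V_{i,\gamma}$, and
$\st(g)=\chi_i^{-1}(x)$.
\end{proof}

\section{Nearest points}\label{sec:nearest}

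We first record that passing to limits lowers dimension.

\begin{Lemma}\label{drop}
Let $D$ be a non-empty definable set, and let $F\colon D\to G$ and
$\sigma\colon D\to M\setminus\{0\}$ be definable maps. There is a
definable set $L\subseteq G$ with $\dim L<\dim D$ and the following
property: if $a\in D(\M)$, $\sigma(a)$ is infinitesimal and $F(a)$ has
a standard part, then $\st(F(a))\in L$.
\end{Lemma}
\begin{proof}
For each chart, let $Z_i$ be the Zariski closure of
\[
  \{(\chi_i(F(a)),\sigma(a)) : a\in D,\ F(a)\in G_i\}\subseteq M^{d+1}.
\]
Then $\dim Z_i\le\dim D$. Since $\sigma$ never vanishes, no
irreducible component of $Z_i$ lies in the hyperplane $x_{d+1}=0$.
Hence $L_i=\{g\in G_i : (\chi_i(g),0)\in Z_i\}$ has dimension less
than $\dim D$. Put $L=\bigcup_iL_i$.

Given $a$ as in the statement, let $g=\st(F(a))$ and choose $i$ with
$g\in G_i$. Then $F(a)\in G_i(\M)$, and the point
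$(\chi_i(F(a)),\sigma(a))$ of $Z_i(\M)$ is infinitesimally close to
$(\chi_i(g),0)$. As $Z_i$ is closed and defined over $M$, we get
$g\in L_i$.
\end{proof}

For the rest of this section and the next, fix $r$, $\beta$ and $M'$
as in Lemma~\ref{types}.

\begin{Def}
For a definable set $I\subseteq G$ in $r$, the \emph{limit set} of $I$
is
\[
  X_I=\{g\in G(M) : g\beta\in\mu\, I(\M)\}.
\]
\end{Def}

Equivalently, $X_I$ is the set of standard parts of elements of
$I(\M)\beta^{-1}$. By saturation of $\M$,
\begin{equation}\label{eq:X}
  g\in X_I\iff g\beta\in(U_\delta I)(\M)\text{ for all }\delta\in\Gamma.
\end{equation}
Since $r$ is definable, so is $X_I$. The next lemma is the main step.

\begin{Lemma}\label{key}
Let $I\subseteq G$ be a definable set in $r$. Suppose $G=BY$, where
$B,Y\subseteq G$ are definable and $B$ is definably compact. Then
$G=BLX_I$ for some definable $L\subseteq G$ with $\dim L<\dim Y$.
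\end{Lemma}
\begin{proof}
By Skolem functions there is a definable map $\pi\colon Y\to I$
sending each point to a nearest point of $I$:
\[
  \ell(y\,\pi(y)^{-1})\le\ell(yx^{-1})
  \qquad\text{for all }y\in Y,\ x\in I.
\]
Let $L$ be given by Lemma~\ref{drop} for the maps
$F(y)=y\,\pi(y)^{-1}$ and $\sigma=\tau$ on $Y$.

Take $c\in G(M)$. As $M'\succ M$, we can write $c\beta=by$ with
$b\in B(M')$ and $y\in Y(M')$. Then $y\beta^{-1}=b^{-1}c$ lies in
$\Oo$. Since $\beta\notin\Oo$, also $y\notin\Oo$, so $\tau(y)$ is
infinitesimal. Put $z=\pi(y)$. Since $\beta\in I(M')$, we have
$\ell(yz^{-1})\le\ell(y\beta^{-1})$, and therefore $yz^{-1}\in\Oo$.
In the identity
\[
  c=b\cdot(yz^{-1})\cdot(z\beta^{-1}),
\]
the element $c$ and the first two factors lie in $\Oo$, hence so does
the third. All three factors belong to $G(M')$, so they have standard
parts by Lemma~\ref{types}(\ref{t-st}). These lie in $B$, $L$ and
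$X_I$ respectively: the first because $B$ is closed, the second by the
choice of $L$, and the third by the definition of $X_I$. Applying
$\st$ gives $c\in BLX_I$.
\end{proof}

\begin{Prop}\label{large}
Let $I\subseteq G$ be a 1-dimensional definable set in $r$. Then
$\dim X_I=1$. If $G$ is nearly abelian, then $X_I$ is unbounded.
\end{Prop}
\begin{proof}
Apply Lemma~\ref{drop} on $I\times I$ with $F(z,x)=zx^{-1}$ and
$\sigma(z,x)=\tau(x)$. Evaluating at the points $(z,\beta)$ shows that
$\dim X_I\le1$. Lemma~\ref{key} with $B=\{1\}$ and $Y=G$ gives
$G=LX_I$ with $\dim L<\dim G$. So $\dim X_I\ge1$.

Now suppose $G$ is nearly abelian, with $K$ as in the definition, and
suppose $X_I$ is bounded. Among all ways of writing $G=BY$ with $B$
definably compact and $Y$ definable, choose one with $\dim Y$ least.
Take $L$ from Lemma~\ref{key}. Since $K$ contains all commutators,
$LX_I\subseteq KX_IL$. The set $BKX_I$ is bounded, so it lies in some
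$W_\gamma$. Then
\[
  G=BLX_I\subseteq BKX_IL\subseteq W_\gamma L,
\]
and $\dim L<\dim Y$ contradicts the choice of $Y$.
\end{proof}

\begin{Rmk}
The hypothesis on $G$ serves only to move $X_I$ past $L$. For an
arbitrary $G$, the same proof shows that $\bigcup_{g\in G}gX_Ig^{-1}$
is unbounded. We do not know how to deduce that $X_I$ itself is
unbounded, and we make no claim about \cite[Conjecture~4.1]{JY}.
\end{Rmk}

\section{Stabilizers and limit sets}\label{sec:stab}

Let $I_1\supseteq I_2\supseteq\cdots$ be as in
Lemma~\ref{types}(\ref{t-chain}), and abbreviate $X_{I_n}$ to $X_n$.

\begin{Lemma}\label{intersection}
$\stab^\mu(r)=\bigcap_nX_n$.
\end{Lemma}
\begin{proof}
If $g\in\stab^\mu(r)$, then
$g\beta\in\mu\,r(\M)\subseteq\mu\,I_n(\M)$ for every $n$.

Conversely, let $g\in\bigcap_nX_n$. By saturation of $\M$, we have
$g\beta=\epsilon\beta'$ with $\epsilon\in\mu$ and
$\beta'\in\bigcap_nI_n(\M)$. As $\beta\notin\Oo$, also
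$\beta'\notin\Oo$, so $\beta'$ realizes $r$. Thus
$g\beta\in\mu\,r(\M)$, and applying automorphisms over $M$ gives
$g\,r(\M)\subseteq\mu\,r(\M)$. Since $g$ normalizes $\mu$, it maps
$\mu\,r(\M)$ into itself. The same holds for $g^{-1}$, because
$g^{-1}\beta'\in\mu\beta$.
\end{proof}

For $N\succ M$, let $r^N\in S_G(N)$ be the type with the same
definition schema as $r$.

\begin{Lemma}\label{phi}
For an $\la$-formula $\phi(x;y)$, put
$H_\phi=\stab_\phi(\mu\cdot r)$.
\begin{enumerate}
\item\label{phi-def} The group $H_\phi$ is definable, and
  $H_\phi(N)\supseteq\stab^\mu(r^N)$ for every $N\succ M$, where the
  $\mu$-stabilizer is computed over $N$.
\item\label{phi-small} For some $\phi$ we have $H_\phi\subseteq X_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(\ref{phi-def}) By saturation of $\M$, we have
$\mu\cdot r\vdash\phi(gx;b)$ if and only if there is
$\delta\in\Gamma$ such that $r$ contains the formula
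$\forall u\in U_\delta\ \phi(gux;b)$. The schema of $r$ makes this a
definable condition on $(g,b)$, so $H_\phi$ is definable. Over $N$,
the same formula defines the $\phi$-stabilizer attached to $r^N$, and
this group contains $\stab^\mu(r^N)$.

(\ref{phi-small}) Choose $\phi$ so that every set $U_\delta I_1$ is
defined by an instance of $\phi$. Let $h\in H_\phi$. For each $\delta$
we have $\mu\cdot r\vdash x\in U_\delta I_1$, and therefore
$\mu\cdot r\vdash hx\in U_\delta I_1$. In particular
$h\beta\in(U_\delta I_1)(\M)$. By \eqref{eq:X}, $h\in X_1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

If $G$ has an unbounded type then it is not definably compact, so the
preceding sections apply in each case.

\begin{proof}[Proof of Theorem~\ref{main-2}]
By Lemma~\ref{intersection}, $\stab^\mu(r)$ is the intersection of the
descending chain of definable sets $X_n$, so it is type-definable. By
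$\aleph_1$-saturation, any definable set containing $\stab^\mu(r)$
contains some $X_n$. Proposition~\ref{large} says that each $X_n$ has
dimension~1, and is unbounded when $G$ is nearly abelian. The same
therefore holds for $\stab^\mu(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Take $\phi$ from Lemma~\ref{phi}(\ref{phi-small}). Then $H_\phi$ is a
definable subgroup of dimension at most $\dim X_1=1$. Let $N\succ M$
be $\aleph_1$-saturated. The type $r^N$ contains $I_1$, and contains
$\ell(x)>\gamma$ for every $\gamma$ in the value group of $N$, since
it has the same schema as $r$. So it is unbounded and 1-dimensional.
By Lemma~\ref{phi}(\ref{phi-def}) and Theorem~\ref{main-2} over $N$,
the group $H_\phi(N)$ is infinite, and is unbounded when $G$ is nearly
abelian. Both properties descend to $H_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
As $G$ is not definably compact, $\ell$ is unbounded on $G$. Skolem
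functions give a definable map $f\colon M\setminus\{0\}\to G$ with
$\ell(f(s))\ge v(s)$ for all $s$. Let $t\in\M$ be a non-zero
infinitesimal. Then $r=\tp(f(t)/M)$ is unbounded and 1-dimensional,
and it is definable by Lemma~\ref{types}(\ref{t-def}).
Theorem~\ref{main-3} provides an unbounded 1-dimensional definable
subgroup of $G$. By Remark~\ref{subgroups}, this subgroup is not
definably compact.
\end{proof}

\end{document}
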